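\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\ph}{\varphi}

\title{A Short Proof of the Existence of Extended States\\
for Polyharmonic Operators with\\ Quasi-periodic Potential in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=(-\Delta)^l+V$ in dimension two, where $l\ge2$ and $V$ is a
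quasi-periodic trigonometric polynomial built on one non-Liouville number.
Karpeshina and Shterenberg showed that $H$ has a semiaxis of absolutely
continuous spectrum, carried by almost plane waves whose momenta fill most
of a slightly deformed circle at every high energy. We give a short,
self-contained proof of their theorem. In place of a hierarchy of resonant
clusters we follow one regularized determinant per scale. A lower bound on
this determinant gives both the resolvent bound and the decay needed at
later scales.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{H}
H=(-\Delta)^l+V(x)
\end{equation}
in $L_2(\R^2)$, where $l\ge2$ is an integer and the real potential has the form
\begin{equation}\label{V}
V(x)=\sum_{s_1,s_2\in\Z^2,\ 0<|s_1|+|s_2|\le Q}
V_{s_1,s_2}\,e^{2\pi i\langle s_1+\alpha s_2,x\rangle}.
\end{equation}
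The number $\alpha$ is irrational, and its irrationality measure $\mu$ is finite.

On the line, a Schr\"odinger operator with an analytic Diophantine
quasi-periodic potential has absolutely continuous spectrum at high energies,
but this spectrum is typically a Cantor set \cite{DS,E}. In higher dimensions
the gaps are expected to disappear at high energies. For periodic potentials
this is the Bethe--Sommerfeld conjecture, see \cite{P}; for limit-periodic
potentials in the plane see \cite{KL}. The first quasi-periodic result is the
theorem of Karpeshina and Shterenberg \cite{KS1} on \eqref{H}. They later
treated $l=1$ \cite{KS2} and, with Parnovski, generic frequencies in any
dimension \cite{KPS}. All three proofs construct a hierarchy of resonant
clusters, and all three are long.

We give a new proof of the theorem of \cite{KS1}. Put
$\nu(\ph)=(\cos\ph,\sin\ph)$, and let $\mathbf B_R$ be the disc of radius $R$
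about the origin.

\begin{theorem}\label{main}
Let $0<\delta<1/2$. There are a number $\lambda_*$, a closed nowhere dense set
$\G_\infty\subset\R^2$ and a continuous function
$\lambda_\infty:\G_\infty\to[\lambda_*,\infty)$ with the following properties.
\begin{enumerate}
\item The spectrum of $H$ contains $[\lambda_*,\infty)$.

\item For each $\xi\in\G_\infty$ the equation
$H\Psi_\infty=\lambda_\infty(\xi)\Psi_\infty$ has a solution
\[
\Psi_\infty(\xi,x)=e^{i\langle\xi,x\rangle}\bigl(1+u_\infty(\xi,x)\bigr),
\]
where $u_\infty$ is an absolutely convergent series of the exponentials
$e^{2\pi i\langle s_1+\alpha s_2,x\rangle}$. Moreover,
\begin{gather}
\|u_\infty(\xi,\cdot)\|_{L_\infty}=O(|\xi|^{-2l+1+\delta}),\qquad
\lambda_\infty(\xi)=|\xi|^{2l}+O(|\xi|^{-2l+2\delta}),\label{asym}\\
|\G_\infty\cap\mathbf B_R|=|\mathbf B_R|\bigl(1+O(R^{-\delta})\bigr).\label{full}
\end{gather}

\item For every $\lambda=k^{2l}\ge\lambda_*$, the isoenergetic set
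$\D_\infty(\lambda)=\{\xi\in\G_\infty:\lambda_\infty(\xi)=\lambda\}$ equals
$\{\ka_\infty(\lambda,\ph)\nu(\ph):\ph\in\B_\infty(\lambda)\}$. Here
$\B_\infty(\lambda)$ is a compact nowhere dense set of angles, and
\begin{equation}\label{curve}
|\B_\infty(\lambda)|=2\pi+O(k^{-\delta}),\qquad
\ka_\infty(\lambda,\ph)=k+O(k^{-4l+1+2\delta}).
\end{equation}

\item The wave packets formed from the functions $\Psi_\infty(\xi,\cdot)$ span
a subspace that reduces $H$. On this subspace $H$ is unitarily equivalent to
multiplication by $\lambda_\infty$ in $L_2(\G_\infty)$. Its spectrum there is
$[\lambda_*,\infty)$ and is purely absolutely continuous.
\end{enumerate}
\end{theorem}

If $\delta$ is taken to be $37\mu$ times the small parameter of \cite{KS1},
these exponents are at least as good as the ones found there. The set
$\G_\infty$ is of Cantor type: it is the decreasing intersection of the sets
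$\G_n$ formed by the closed dyadic squares of side $2^{-n}$ that meet it, and
each $\G_n$ has finitely many holes in a bounded region.

We now outline the method. Fix the energy $\lambda$. On series of plane waves
with momenta $\xi+2\pi(s_1+\alpha s_2)$, the operator $H-\lambda$ acts as a
matrix $A(\xi)$ on $\Z^4$. We apply $A(\xi)$ to vectors supported in a cube,
but we do not truncate the image. If $\sigma_j$ are the singular values of
this rectangular matrix, we put
\[
\Theta(\xi)=\prod_j\frac{\sigma_j^2}{\sigma_j^2+\ep^2}.
\]
The resonant set of a given scale is a sublevel set of $\Theta$. Since no
boundary condition is imposed, there are no boundary states, and cubes are the
only regions we need. The induction rests on three facts.
\begin{enumerate}
\item[(a)] If a cube has few resonant sites and $\Theta$ is not too small,
solutions of $A(\xi)u=0$ grow from the center of the cube to its boundary
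(Lemma \ref{growth}). Each drop in the size of a solution produces an
approximate null vector, so $\Theta$ bounds the total drop.
\item[(b)] Along an analytic arc, $\Theta$ is small only on a tiny set,
provided there is one point of the arc at which it is not small
(Lemma \ref{cartan}).
\item[(c)] A set given by one polynomial inequality and containing no long
segments has $O(N^{2/3})$ resonant sites in a cube of size $N$
(Lemma \ref{lattice}).
\end{enumerate}
Applying (b) to straight lines closes the induction for the resonant sets.
Applying it to translates of the isoenergetic curve shows that most of that
curve survives at every energy. We do not use the colored regions, the model
operators, the contour series or the case analysis of rational approximations
in \cite{KS1}. One initial step suffices, and on the initial cube, whose size
does not depend on $\lambda$, there are at most two resonances for an
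elementary reason.

Several ideas come from earlier work. Multiscale analysis goes back to
Fr\"ohlich and Spencer \cite{FS}. Combining a sublinear count of resonances
with a Cartan-type estimate, using two earlier scales, is the scheme of
Bourgain, Goldstein and Schlag \cite{BGS}; see also \cite{B} and the general
version by Liu \cite{L}. In that scheme decay is obtained by a further
induction, from resolvent bounds on subregions of many shapes and sizes.
Lemma \ref{growth} replaces this part, and we have not found it in the
literature. From \cite{KS1} we take the first perturbation step, the exponent
$2/3$ together with the use of the theorems of Rolle and Bezout, the treatment
of very small shifts through the curvature of the isoenergetic curve, and the
Parseval computation in Section \ref{ac}. A count for semi-algebraic sets
without long segments also appears in the work of Bourgain and Kachkovskiy
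\cite{BK}. We finish the count by the argument with consecutive differences of
Jarn\'ik \cite{J} and Solymosi \cite{S}. Rectangular truncations are a familiar
device in computational spectral theory \cite{Ha}. No result of these papers
is used in the proof.

The assumption $l\ge2$ is needed in Step I, and we make no claim for $l=1$.

The paper is arranged as follows. Section \ref{prelim} contains the three
lemmas and the choice of scales. Section \ref{step1} is the initial step, and
Section \ref{ind} is the induction. Parts 2 and 3 of Theorem \ref{main} are
proved in Section \ref{limit}, and parts 1 and 4 in Section \ref{ac}. Two
elementary proofs are deferred to Section \ref{app}.

\section{Preliminary Remarks}\label{prelim}

\subsection{Notation}

For $m=(s_1,s_2)\in\Z^4$ let $p_m=2\pi(s_1+\alpha s_2)$, let $|m|$ be the
maximum norm, and let $\Omega_L=\{m:|m|\le L\}$. Then
$V=\sum V_qe^{i\langle p_q,x\rangle}$, where $V_0=0$,
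$V_{-q}=\overline{V_q}$, and $V_q=0$ for $|q|>Q$. We take $Q$ to be a positive
integer and put $\|V\|_1=\sum|V_q|$. For $m\neq0$ we have $p_m\ne0$, and by the
definition of $\mu$,
\begin{equation}\label{dio}
\text{each non-zero coordinate of $p_m$ has modulus at least }c|m|^{-\mu}.
\end{equation}

Throughout, $\lambda=k^{2l}$ and $k$ is large. The constants $c$, $C$, and the
lower bound for $k$, depend only on $l,\alpha,V,\delta$. In particular they do
not depend on the step of the induction. We extend
$\langle\cdot,\cdot\rangle$ bilinearly to $\C^2$. The norm and inner product of
$\ell^2(\Z^4)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $e_0$ is the unit vector
at the origin. For $\xi\in\C^2$ put
\[
(A(\xi)u)_m=a_m(\xi)u_m+\sum_qV_qu_{m-q},\qquad
a_m(\xi)=\langle\xi+p_m,\xi+p_m\rangle^l-\lambda .
\]
For real $\xi$ the operator $H(\xi)=A(\xi)+\lambda$ is self-adjoint. Replacing
$\xi$ by $\xi+p_m$ amounts to translating $\Z^4$ by $m$. We use without comment
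the bound
\[
|a_m(\xi)-a_m(\xi')|\le C(|\xi|+|\xi'|+|m|)^{2l-1}|\xi-\xi'|.
\]

Let $P_L$ be the projection onto $\ell^2(\Omega_L)$. For real $\xi$, let
$\sigma_1(\xi,L)\le\sigma_2(\xi,L)\le\dots$ be the singular values of
$A(\xi):\ell^2(\Omega_L)\to\ell^2(\Z^4)$. Note that
\begin{equation}\label{mono}
\sigma_1(\xi+p_m,L)\ge\sigma_1(\xi,N)\quad\text{if }|m|+L\le N.
\end{equation}
Let $B(\xi)=P_LA(\xi)^2P_L$, regarded as a matrix on $\ell^2(\Omega_L)$, and for
$\ep>0$ let
\[
\Theta=\Theta_{L,\ep}(\xi)=\frac{\det B(\xi)}{\det(B(\xi)+\ep^2)}.
\]
For real $\xi$ this equals $\prod_j\sigma_j^2/(\sigma_j^2+\ep^2)$, and therefore
\begin{equation}\label{prod}
\sigma_1\cdots\sigma_r\ge\ep^r\Theta^{1/2}\quad\text{for every }r\le|\Omega_L|.
\end{equation}

\subsection{Regular Points}

\begin{definition}
Let $0<\gamma\le1/2$. A point $\xi\in\C^2$ is \emph{$(L,w,\gamma)$-regular} if
every sequence $u$ satisfies
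\begin{equation}\label{reg}
|u_0|\le w^{-1}\max_{\Omega_L}|A(\xi)u|+\gamma\max_{\Omega_{L+Q}}|u|.
\end{equation}
For a given $\xi$, we call the site $m$ regular if $\xi+p_m$ is regular. Then
\eqref{reg} holds with the origin moved to $m$.
\end{definition}

\begin{lemma}\label{few}
Let $\xi$ be real, and let all but at most $d$ sites of $\Omega_L$ be
$(\ell,w,\gamma)$-regular. Then
$\sigma_{d+1}(\xi,L)\ge w/(2|\Omega_L|^{1/2})$.
\end{lemma}

\begin{proof}
Let $u$ be supported on the regular sites of $\Omega_L$. Applying \eqref{reg}
at a site where $|u|$ is largest gives $\max|u|\le2w^{-1}\|Au\|$. Such $u$ form
a subspace of codimension at most $d$, so the min-max principle applies.
\end{proof}

\begin{lemma}\label{growth}
Under the assumptions of Lemma \ref{few}, let
$J=\lfloor L/(\ell+2Q)\rfloor$ and $\Theta=\Theta_{L,\ep}(\xi)$. If
\begin{equation}\label{grcond}
\gamma^{J-d-1}\bigl(1+\ep^{-1}\|V\|_1|\Omega_L|^{1/2}\bigr)^{2d+2}\le\Theta/10,
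\end{equation}
then $\xi$ is $(L,w',1/10)$-regular with
$w'=\ep\Theta^{1/2}/(2|\Omega_L|^{1/2})$.
\end{lemma}

\begin{proof}
Suppose first that $Au=0$ on $\Omega_L$ and $u_0\ne0$. Put $h=\ell+2Q$,
$\Sigma_0=\{0\}$, $\Sigma_j=\Omega_{jh}\setminus\Omega_{(j-1)h}$, and
$b_j=\max_{\Sigma_j}|u|$ for $j\le J$. Call $j\in[1,J-1]$ \emph{clean} if all
sites of $\Sigma_j$ are regular. By \eqref{reg},
\begin{equation}\label{clean}
b_j\le\gamma\max(b_{j-1},b_{j+1})\quad\text{for clean }j.
\end{equation}
Let $[s_1,t_1],\dots,[s_r,t_r]$, with $s_1<t_1<s_2<\dots<t_r$, be the maximal
intervals on which $b_j$ strictly decreases. Each $b_{s_i}$ is a positive local
maximum, so $s_i$ is not clean. Hence $r\le d+1$.

Let $v^i$ be the restriction of $u$ to $\Omega_{t_ih-Q}$, extended by zero, and
let $v^0=0$. The vector $Av^i$ is supported in $\Omega_L$. It consists of the
terms $\pm V_qu_{m-q}$ that cross the cut, and for these
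$m-q\in\Sigma_{t_i}$. Thus $\|Av^i\|\le Mb_{t_i}$, where
$M=\|V\|_1|\Omega_L|^{1/2}$. The differences $v^i-v^{i-1}$ have disjoint
supports, and $v^i-v^{i-1}=u$ on $\Sigma_{s_i}$. Comparing the volumes of
parallelepipeds and using \eqref{prod}, we get
\[
\prod_{i}Mb_{t_i}\ \ge\ \|Av^1\wedge\dots\wedge Av^r\|
\ \ge\ \sigma_1\cdots\sigma_r\,\|v^1\wedge\dots\wedge v^r\|
\ \ge\ \ep^r\Theta^{1/2}\prod_ib_{s_i}.
\]
So no $b_j$ vanishes, and the total descent satisfies
\[
\Pi_-:=\prod_{j<J}\max(1,b_j/b_{j+1})=\prod_ib_{s_i}/b_{t_i}
\le(1+M/\ep)^{d+1}\Theta^{-1/2}.
\]
Let $\Pi_+=\prod_{j<J}\max(1,b_{j+1}/b_j)$ be the total ascent. By
\eqref{clean}, each clean $j$ is the lower end of a step of ratio at least
$1/\gamma$. Hence $\Pi_+\Pi_-\ge\gamma^{-(J-d-1)}$, and \eqref{grcond} gives
\[
b_0/b_J=\Pi_-/\Pi_+\le\gamma^{J-d-1}\,\Pi_-^2\le1/10 .
\]
We have shown that $|u_0|\le\frac1{10}\max_{\Omega_L}|u|$ whenever $Au=0$ on
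$\Omega_L$.

For an arbitrary $u$, put $v=AB^{-1}P_LAu$. Then $A(u-v)=0$ on $\Omega_L$ and
$\|v\|\le\sigma_1^{-1}\|P_LAu\|$. Therefore
$|u_0|\le2\|v\|+\frac1{10}\max_{\Omega_L}|u|$. It remains to use \eqref{prod}
with $r=1$.
\end{proof}

\subsection{Sublevel Sets and Lattice Points}

\begin{lemma}\label{cartan}
Let $d,K\ge1$ be integers, let $0<\rho\le1/100$, and suppose that
$\sigma_{d+1}(\xi,L)\ge\ep|\Omega_L|^{1/2}$ for all real $\xi$. Let $\xi(t)$ be
holomorphic near the disc $|t|\le R$ and real for real $t$, and suppose that in
this disc
\begin{equation}\label{var}
|a_m(\xi(t))-a_m(\xi(0))|\le\ep/5,\qquad m\in\Omega_L.
\end{equation}
If $\sigma_1(\xi(t_0),L)\ge\ep\rho^K$ for some $t_0\in[-\rho R,\rho R]$, then for
every $w>0$
\[
\bigl|\{t\in[-\rho R,\rho R]:\Theta_{L,\ep}(\xi(t))\le w\}\bigr|
\le R\,w^{1/(10Kd)}.
\]
\end{lemma}

\begin{proof}
We write $A(t)$, $B(t)$, $\Theta(t)$ for the values at $\xi(t)$. Let
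$G=(B(0)+\ep^2)^{-1/2}$. Then $\|G\|\le1/\ep$ and $\|A(0)G\|\le1$. Since
$A(t)-A(0)$ is diagonal, \eqref{var} gives
\[
\|G(B(t)-B(0))G\|\le2/5+1/25<1/2.
\]
So the trace norm of $\ep^2(B(t)+\ep^2)^{-1}$ is at most
$2\ep^2\operatorname{Tr}G^2\le2(d+1)$. Consequently
$\Theta(t)=\det(1-\ep^2(B(t)+\ep^2)^{-1})$ is holomorphic in the disc, and
$|\Theta(t)|\le e^{2d+2}\le\rho^{-d}$. On the other hand,
$\Theta(t_0)\ge e^{-1}(\rho^{2K}/2)^d\ge\rho^{3Kd}$.

Let $E$ be the set to be estimated, and suppose $|E|>0$. Lagrange interpolation
(Appendix 1) shows that for every integer $s\ge1$
\begin{equation}\label{interp}
|\Theta(t_0)|\le\Bigl(\frac{4e\rho R}{|E|}\Bigr)^s\max_E|\Theta|
+2(4\rho)^s\max_{|t|\le R}|\Theta|.
\end{equation}
Take $s=10Kd$. As $4\rho\le\rho^{1/2}$, the last term is at most
$\rho^{3Kd}/2$. Hence $|E|\le4e\rho^{7/10}R(2w)^{1/s}\le Rw^{1/s}$.
\end{proof}

\begin{lemma}\label{lattice}
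Let $F$ be a real polynomial on $\R^2$ of degree at most $D$. Suppose that
$S=\{F\le0\}$ lies in $\mathbf B_\varrho$, $\varrho\ge1$, and contains no
segment of length $\eta$. Suppose also that the non-zero coordinates of the
vectors $p_m$, $m\in\Omega_{2N}$, have modulus at least $\eta$. Then for every
$\xi\in\R^2$
\[
\#\{m\in\Omega_N:\xi+p_m\in S\}\le CD^4(N\varrho)^{2/3}.
\]
\end{lemma}

The proof is given in Appendix 2.

\subsection{Scales and Resonant Sets}

Fix an integer $T\ge10^5(l+\mu)$, and put
\begin{gather*}
L_0=0,\qquad L_1=L_2=QT^{10},\qquad L_3=\lceil k\rceil^{100},\qquad
L_{n+1}=L_n^{100}\quad(n\ge3),\\
w_0=k^{-T},\qquad w_1=k^{-T^3},\qquad w_2=k^{-T^9},\qquad
w_n=\exp(-L_n^{4/5})\quad(n\ge3).
\end{gather*}
Thus $L_1$ and $L_2$ do not depend on $k$. For large $k$ and all $n\ge0$,
\begin{equation}\label{scales}
w_{n+1}\le w_n^{100},\qquad w_n\le L_{n+3}^{-10(l+\mu)}.
\end{equation}
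We use \eqref{scales} constantly to absorb constants and powers of $k$ and of
the scales.

Let $\ep_1=\ep_2=c_1k^{2l-2}$, with a constant $c_1\in(0,1)$ chosen in Section
\ref{geom}, and let $\ep_n=w_{n-2}^2$ for $n\ge3$. The \emph{resonant sets} are
\[
S_n=\{\xi\in\R^2:\Theta_{L_n,\ep_n}(\xi)\le w_n\},\qquad n\ge1.
\]
If $|\xi|\ge k+CL_n$ with $C$ large, then $\sigma_1(\xi,L_n)\ge k^{2l-1}$ and
$\Theta_{L_n,\ep_n}(\xi)>1/2$. Hence
\begin{equation}\label{bounded}
S_n\subset\mathbf B_{k+CL_n}.
\end{equation}

We shall construct sets of angles $\Phi_0\supset\Phi_1\supset\cdots$ and
approximate isoenergetic curves $\xi_n(\ph)=\ka_n(\ph)\nu(\ph)$,
$\ph\in\Phi_n$. We set $\Phi_{-1}=\Phi_0$ and $\xi_{-1}=\xi_0$. With
$\eta_n=w_{n-1}^{10}$, the following statements will be proved for all $n\ge1$.
\begin{enumerate}
\item[(I$_n$)] Every real $\xi\notin S_n$ is $(L_n,w_n,1/10)$-regular.
\item[(II$_n$)] The set $S_n$ meets each unit segment in a set of length at
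most $\eta_n$.
\item[(III$_n$)] If $p\in\R^2$ and $|p+p_q|\ge\eta_n$ for all
$q\in\Omega_{2L_n}$, then
\[
|\{\ph\in\Phi_{n-2}:\xi_{n-2}(\ph)+p\in S_n\}|\le\eta_n.
\]
\end{enumerate}

\section{Step I}\label{step1}

In this section $L=L_1=L_2$.

\subsection{Geometric Lemma}\label{geom}

\begin{lemma}\label{two}
There is $c_0\in(0,1)$ such that, for every real $\xi$, at most two sites
$m\in\Omega_L$ satisfy $\bigl||\xi+p_m|^2-k^2\bigr|\le c_0$.
\end{lemma}

\begin{proof}
Suppose there are three. Write the points $\xi+p_m$ as $y$, $y+p$, $y+p'$. Then
\[
\bigl|2\langle y,p\rangle+|p|^2\bigr|\le2c_0,\qquad
\bigl|2\langle y,p'\rangle+|p'|^2\bigr|\le2c_0,
\]
and $p,p'$ are distinct non-zero members of a finite set that does not depend
on $k$. If they are linearly independent, then $|y|\le C$, which is false for
large $k$. If $p'=tp$, then $|t(t-1)|\,|p|^2\le2c_0(1+|t|)$, which is false for
small $c_0$.
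\end{proof}

We now fix $c_1=c_0/(2|\Omega_L|)$.

\begin{corollary}\label{cor}
For all real $\xi$ we have $\sigma_3(\xi,L)\ge\ep_1|\Omega_L|^{1/2}$.
Statements {\rm(I$_1$)} and {\rm(I$_2$)} hold.
\end{corollary}

\begin{proof}
At all other sites of $\Omega_L$ we have $|a_m|\ge c_0k^{2l-2}\ge c_0k^2$, so
these sites are $(0,c_0k^{2l-2},1/k)$-regular. Apply Lemmas \ref{few} and
\ref{growth} with $d=2$. The left side of \eqref{grcond} is at most
$Ck^{4-T^{10}/2}$, which is less than $w_2/10$. Also $w'\ge\Theta^{1/2}\ge w_n$
for $\xi\notin S_n$.
\end{proof}

\subsection{The First Isoenergetic Curve}

Put $N_{-1}=0$ and $N_n=4L_{n+2}$ for $n\ge0$.

\begin{definition}\label{approx}
An \emph{approximation of order $n\ge0$} on an open set $U\subset\C^2$ is a
pair of holomorphic functions $u:U\to\ell^2(\Omega_{N_n})$ and $f:U\to\C$,
where $f$ is real at real points, such that for $\xi\in U$:
\begin{enumerate}
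\item[(A1)] $u_0=1$, $\|u\|\le2$, and
$\|A(\xi)u(\xi)-f(\xi)e_0\|\le w_{n+2}^{10}$;
\item[(A2)] the first and second derivatives of
$f(\xi)-\langle\xi,\xi\rangle^l$ have modulus at most $1$;
\item[(A3)] for $0\le j\le n$, the sites with $N_{j-1}<|m|\le N_j$ are
$(L_j,w_j,1/5)$-regular.
\end{enumerate}
\end{definition}

Let $P^\circ$ be the projection onto the sequences that vanish at the origin.
In (A3) we have $L_j<|m|$. So the argument of Lemma \ref{few} shows that, for
$\xi\in U$ and $v$ supported in $\Omega_{N_n}\setminus\{0\}$,
\begin{equation}\label{gap}
\|P^\circ A(\xi)v\|\ge g_n\|v\|,\qquad
g_n:=w_n/(2|\Omega_{N_n}|^{1/2})\ge2w_n^2.
\end{equation}

Let $\Phi_0$ be the set of angles $\ph$ such that
$|\langle\nu(\ph),p_m\rangle|\ge k^{-\delta}|p_m|$ for $0<|m|\le N_0$. After we
drop finitely many endpoints, it is a finite union of half-open intervals of
length at least $c$, and
\begin{equation}\label{Phi0}
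|\Phi_0|=2\pi+O(k^{-\delta}).
\end{equation}

\begin{lemma}\label{first}
There is a function $\ka_0$, holomorphic in the complex
$k^{-\delta}/8$-neighborhood of $\Phi_0$ and real for real $\ph$, such that
\begin{equation}\label{ka0}
\ka_0=k+O(k^{-4l+1+2\delta}),\qquad \ka_0'=O(k^{-4l+1+3\delta}).
\end{equation}
Let $U_0$ be the $k^{-9/8}$-neighborhood in $\C^2$ of the real points of the
curve $\xi_0=\ka_0\nu$. There is an approximation $(u^{(0)},f_0)$ of order $0$
on $U_0$ with $f_0(\xi_0(\ph))=0$ and
\begin{equation}\label{u0}
\|u^{(0)}-e_0\|=O(k^{-2l+1+\delta}).
\end{equation}
For this approximation the derivatives in {\rm(A2)} are $O(1/k)$.
\end{lemma}

\begin{proof}
Consider $\xi=\ka\nu(\ph)$ with complex $\ka$ and $\ph$, where $|\ka-k|<1/k$
and $\operatorname{dist}(\ph,\Phi_0)<k^{-\delta}/4$. For $0<|m|\le N_0$,
\begin{equation}\label{am}
a_m(\xi)=2lk^{2l-2}\langle\xi,p_m\rangle+O(k^{2l-2}),\qquad
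|a_m(\xi)|\ge ck^{2l-1-\delta}.
\end{equation}
This gives (A3). A Neumann series yields a unique
$u^{(0)}\in\ell^2(\Omega_{N_0})$ with $u^{(0)}_0=1$ and $Au^{(0)}=0$ on
$\Omega_{N_0}\setminus\{0\}$. It satisfies \eqref{u0} and
$|u^{(0)}_m|\le Ck^{-2|m|/Q}$. Put $f_0=(Au^{(0)})_0$. For real $\xi$ this is a
Schur complement of a Hermitian matrix, so it is real. Since $N_0/Q=4T^{10}$,
(A1) follows.

By \eqref{am}, $a_q^{-1}+a_{-q}^{-1}=O(k^{-2l+2\delta})$. Hence
\[
f_0=\ka^{2l}-\lambda-\sum_{q\ne0}|V_q|^2a_q^{-1}+O(k^{-4l+2+2\delta})
=\ka^{2l}-\lambda+O(k^{-2l+2\delta}).
\]
By Rouch\'e's theorem, $f_0$ has exactly one zero $\ka_0(\ph)$ in
$|\ka-k|<1/(2k)$. This zero is holomorphic in $\ph$ and real for real $\ph$.
The last formula and Cauchy's estimates give \eqref{ka0}. The region we have
considered contains the $c/k$-neighborhood of $U_0$, so Cauchy's estimates also
bound the derivatives in (A2) by $Ck^{-2l+2+2\delta}\le C/k$.
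\end{proof}

\subsection{Small Shifts of an Isoenergetic Curve}

The next lemma is used at every step.

\begin{lemma}\label{shift}
Let $(u,f)$ be an approximation of order $n$ on $U$. Let
$\xi(\ph)=\ka(\ph)\nu(\ph)$ be a real arc over a closed interval $J$, with
$|J|\le1/10$, $f(\xi(\ph))=0$ and $|\ka-k|+|\ka'|\le1$. Let $y\in\R^2$,
$|y|\le|J|$, and suppose that the closed $|y|$-neighborhood of the arc lies in
$U$. If
\[
10w_{n+2}^{10}\le\zeta\le\min(w_n^2,\,|y||J|),
\]
then $\sigma_1(\xi(\ph)+y,N_n)\ge\zeta/10$ at one of the endpoints $\ph$ of $J$.
\end{lemma}

\begin{proof}
By (A2),
\[
\langle y,\nabla f(\xi(\ph))\rangle
=2lk^{2l-1}|y|\bigl(\cos(\ph-\arg y)+O(1/k)\bigr),
\]
where the error is $O(1/k)$ in $C^1(J)$. Either the bracket has modulus at
least $1/2$ at an endpoint, or its derivative has modulus at least $1/2$ on all
of $J$. In both cases the bracket has modulus at least $|J|/4$ at an endpoint
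$\ph$. The remainder in Taylor's formula is $O(k^{2l-2}|y|^2)$. So
$|f|\ge|y||J|\ge\zeta$ at the point $\xi(\ph)+y$.

We evaluate $A$, $u$ and $f$ at this point. Let $v\in\ell^2(\Omega_{N_n})$ be a
unit vector. From $(Av,u)=(v,Au)$ and (A1) we get
$\zeta|v_0|\le2\|Av\|+\zeta/10$. From \eqref{gap} and (A1) we get
$\zeta\|v-v_0u\|\le\|Av\|+\zeta/10$. Therefore
\[
\zeta\le\zeta\bigl(2|v_0|+\|v-v_0u\|\bigr)\le5\|Av\|+3\zeta/10.\qedhere
\]
\end{proof}

\subsection{The Size of $S_1$ and $S_2$}

\begin{lemma}\label{start}
Statements {\rm(II$_n$)} and {\rm(III$_n$)} hold for $n=1,2$.
\end{lemma}

\begin{proof}
Let $\xi(t)$ be either a line with unit speed, or the curve
$\xi_0(\ph+t/k)+p$, where $\ph\in\Phi_0$ and $p$ is as in (III$_n$). In both
cases $|\xi'|\le2$ and $|\xi''|\le C/k$ for complex $|t|\le1$. We shall find
$r\ge ck^{-9/8}$ such that
\begin{equation}\label{local}
|\{t\in[-r,r]:\xi(t)\in S_n\}|\le w_{n-1}^{11}.
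\end{equation}
This suffices, because fewer than $k^3$ such arcs cover the segment or the
curve. By \eqref{bounded} we may assume $|\xi(0)|\le2k$.

Put $\beta_m(t)=\langle\xi(t)+p_m,\xi(t)+p_m\rangle-k^2$ and
$\omega=1+|\langle\xi(0),\xi'(0)\rangle|$, so that $\omega\le Ck$. For
$m\in\Omega_L$ and $|t|\le1$,
\begin{equation}\label{beta}
\beta_m'(t)=2\langle\xi(0),\xi'(0)\rangle+O(1).
\end{equation}
Hence $a_m(\xi(t))$ has derivative $O(k^{2l-2}\omega)$, and \eqref{var} holds
with $\ep=\ep_n$ and $R=c/\omega\le1$. Take $\rho=k^{-1/8}$ and $r=\rho R$. We
claim that
\begin{equation}\label{base}
\sigma_1(\xi(t_0),L)\ge w_{n-1}^{12}\quad\text{for some }t_0\in[-r,r].
\end{equation}
Write $w_{n-1}=k^{-\tau}$, so that $w_n=k^{-\tau^3}$ and $\tau\ge T$. Given
\eqref{base}, Corollary \ref{cor} allows us to apply Lemma \ref{cartan} with
$d=2$ and $K=100\tau$. It bounds the measure in \eqref{local} by
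$k^{-\tau^2/2000}\le w_{n-1}^{11}$.

To prove \eqref{base}, let $E_m=\{t\in[-r,r]:|\beta_m(t)|\le k^{-3/2}\}$. If $t$
lies in none of the sets $E_m$, $m\in\Omega_L$, then all $|a_m|\ge k^{1/2}$, and
so $\sigma_1\ge1$. It is therefore enough to show that $|E_m|=o(r)$ for each
$m$.

If $\omega$ exceeds a suitable constant, then $|\beta_m'|\ge\omega$ by
\eqref{beta}, and $|E_m|\le2k^{-3/2}/\omega=o(r)$. Suppose from now on that
$\omega\le C$, so that $r$ is of order $k^{-1/8}$. There are three cases.
\begin{enumerate}
\item On a line, $\beta_m''=2$, and so $|E_m|=O(k^{-3/4})$.

\item On the curve, suppose that $|p+p_m|\ge k^{-5/4}$ for all $m\in\Omega_L$.
Put $y=p+p_m$ and $\psi=\ph+t/k-\arg y$. By \eqref{ka0},
$\beta_m=2k|y|\cos\psi+|y|^2+O(k^{-5})$. Thus on $E_m$
\[
\bigl|\cos\psi+|y|/(2k)\bigr|\le k^{-5/2}/|y|.
\]
If $|y|\le k$, this confines $\psi$ to a set of measure $O(k^{-5/4})$. If
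$|y|>k$, it confines $\psi$ to a set of measure $O(k^{-7/4})$. So
$|E_m|=O(k^{-1/4})$.

\item On the curve, suppose that $y=p+p_q$ satisfies $|y|<k^{-5/4}$ for some
$q\in\Omega_L$. By assumption $|y|\ge\eta_n$. Apply Lemma \ref{shift} to the
approximation of order $0$, with $J=[\ph-r/k,\ph+r/k]$ and
$\zeta=w_{n-1}^{11}$. Then \eqref{base} follows directly from \eqref{mono}.
\qedhere
\end{enumerate}
\end{proof}

\section{Induction}\label{ind}

\subsection{Resonant Sets}

\begin{theorem}\label{res}
Statements {\rm(I$_n$)} and {\rm(II$_n$)} hold for all $n\ge1$. For $n\ge3$ the
following also holds. Let $\xi(t)$ be holomorphic near the disc
$|t|\le w_{n-2}^3$ and real for real $t$, with $|\xi'|\le2k$. Let
$J=[-w_{n-2}^4,w_{n-2}^4]$. If $\sigma_1(\xi(t_0),L_n)\ge w_{n-1}^{12}$ for some
$t_0\in J$, then
\begin{equation}\label{arc}
|\{t\in J:\xi(t)\in S_n\}|\le w_{n-1}^{11}.
\end{equation}
\end{theorem}

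\begin{proof}
Let $n\ge3$, and assume (I) and (II) for the indices $n-2$ and $n-1$.

The set $S_{n-2}$ is given by the inequality
$\det B-w_{n-2}\det(B+\ep_{n-2}^2)\le0$, of degree at most $CL_{n-2}^4$. By
(II$_{n-2}$) it contains no segment of length $2\eta_{n-2}$. By \eqref{dio},
\eqref{scales} and \eqref{bounded}, Lemma \ref{lattice} applies with $N=L_n$
and $\varrho=CkL_{n-2}$. Recall that $k\le L_n^{1/100}$ and
$L_{n-2}\le L_n^{1/1000}$. So, for every real $\xi$, all but
\[
CL_{n-2}^{17}(kL_n)^{2/3}\le d:=\lfloor L_n^{7/10}\rfloor
\]
sites of $\Omega_{L_n}$ are $(L_{n-2},w_{n-2},1/10)$-regular. Lemma \ref{few}
now gives
\begin{equation}\label{count}
\sigma_{d+1}(\xi,L_n)\ge\ep_n|\Omega_{L_n}|^{1/2}\quad\text{for all real }\xi.
\end{equation}

In Lemma \ref{growth} the number of shells is at least $L_n^{0.99}$, and the
bracket in \eqref{grcond} is at most $\exp(L_n^{0.01})$. So \eqref{grcond}
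holds when $\Theta>w_n=\exp(-L_n^{0.8})$, and then $w'\ge w_n$. This proves
(I$_n$).

In proving \eqref{arc} we may assume $|\xi(0)|\le CL_n$, by \eqref{bounded}.
Then \eqref{var} holds with $\ep=\ep_n$ and $R=w_{n-2}^3$. In view of
\eqref{count}, we can apply Lemma \ref{cartan} with $\rho=w_{n-2}$ and
$K=\lceil12\log(1/w_{n-1})\rceil\le L_n^{0.01}$. The measure in \eqref{arc} is
at most $\exp(-L_n^{0.09}/10)\le w_{n-1}^{11}$.

Finally, let $\xi(t)$ be a line with unit speed. Since
$|\Omega_{L_n}|\eta_{n-1}<|J|$, statement (II$_{n-1}$) provides $t_0\in J$ such
that $\xi(t_0)+p_m\notin S_{n-1}$ for all $m\in\Omega_{L_n}$. By (I$_{n-1}$) and
Lemma \ref{few} with $d=0$, we have $\sigma_1(\xi(t_0),L_n)\ge w_{n-1}^2$. Thus
\eqref{arc} holds for every line. Summing it over at most $w_{n-2}^{-4}$
intervals gives (II$_n$).
\end{proof}

\subsection{Isoenergetic Curves}

\begin{theorem}\label{curves}
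For every $n\ge1$ there is a set $\Phi_n\subset\Phi_{n-1}$ with
\begin{equation}\label{loss}
|\Phi_{n-1}\setminus\Phi_n|\le w_{n-1}^9.
\end{equation}
It is a disjoint union of half-open intervals $I$, with
$w_n^4/2\le|I|\le w_n^4$, each contained in one of the intervals of
$\Phi_{n-1}$. The following objects are attached to each $I$.
\begin{enumerate}
\item A ball $U_n\subset\C^2$ of radius $w_n^2$ with real center, such that
$\overline{U_n}\subset U_{n-1}$, and an approximation $(u^{(n)},f_n)$ of order
$n$ on $U_n$ with
\begin{equation}\label{du}
\|u^{(n)}-u^{(n-1)}\|+|f_n-f_{n-1}|\le w_{n+1}^9.
\end{equation}
The first and second derivatives of $f_n-f_{n-1}$ are at most $w_{n+1}^8$.

\item A function $\ka_n$, holomorphic near the closed complex
$w_n^3$-neighborhood of $I$ and real for real $\ph$. The curve
$\xi_n=\ka_n\nu$ lies in the ball concentric with $U_n$ of half the radius,
and
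\begin{equation}\label{dka}
f_n(\xi_n(\ph))=0,\qquad |\ka_n-\ka_{n-1}|\le w_{n+1}^9,\qquad
|\ka_n'-\ka_{n-1}'|\le w_{n+1}^8.
\end{equation}
\end{enumerate}
Moreover, {\rm(III$_{n+2}$)} holds.
\end{theorem}

\begin{proof}
Assume that the steps before the $n$-th have been made. Together with Lemma
\ref{start}, they give (III$_n$) and (III$_{n+1}$).

\emph{The set $\Phi_n$.} If $N_{n-1}<|m|\le N_n$, then $p=p_m$ satisfies the
hypothesis of (III$_n$), by \eqref{dio}. So, outside a set of angles of measure
at most $|\Omega_{N_n}|\eta_n\le w_{n-1}^9$,
\begin{equation}\label{good}
\xi_{n-2}(\ph)+p_m\notin S_n\quad\text{for }N_{n-1}<|m|\le N_n.
\end{equation}
Divide the intervals of $\Phi_{n-1}$ into intervals $I$ of the required length.
Keep those that contain an angle $\ph_I$ satisfying \eqref{good}. This gives
\eqref{loss}.

Let $U_n$ be centered at $\xi_I=\xi_{n-1}(\ph_I)$. We work in the ball with the
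same center and twice the radius, which lies in $U_{n-1}$. Its points are
within $3w_n^2$ of $\xi_{n-2}(\ph_I)$. Such a displacement changes the relevant
$a_m$ by less than $w_n/10$. So \eqref{good} and (I$_n$) give (A3) for $j=n$.
For $j<n$, (A3) is inherited from $U_{n-1}$. In particular \eqref{gap} holds.

\emph{The approximation.} Let $P$ be the projection onto
$\ell^2(\Omega_{N_n}\setminus\{0\})$, and let $M(\xi)=PA(\xi)P^\circ$. By
\eqref{gap}, $M(\xi_I)^*$ is bounded below by $g_n$ on the range of $P$. So
$M(\xi_I)$ has a right inverse $Y$, with values in the range of $P^\circ$, of
norm at most $1/g_n$. Since $\|M(\xi)-M(\xi_I)\|\le g_n/2$, the vector
\[
v(\xi)=-Y(M(\xi)Y)^{-1}PA(\xi)u^{(n-1)}(\xi)
\]
is holomorphic in $\xi$. It satisfies $v_0=0$ and
$\|v\|\le w_n^{-2}w_{n+1}^{10}$.

The vector $\tilde u=u^{(n-1)}+v$ solves $A\tilde u=0$ on
$\Omega_{N_n}\setminus\{0\}$. By (A3),
\[
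|\tilde u_m|\le\tfrac15\max_{|m'-m|\le L_n+Q}|\tilde u_{m'}|
\quad\text{for }N_{n-1}<|m|\le N_n-L_n.
\]
Starting from a site with $\bigl||m|-N_n/2\bigr|\le Q$, we can iterate this
inequality more than $L_{n+2}^{0.9}$ times. So $|\tilde u_m|\le w_{n+2}^{11}$ at
such sites. Let $u^{(n)}$ be the restriction of $\tilde u$ to $\Omega_{N_n/2}$,
and put
\[
f_n(\xi)=\bigl(A(\xi)u^{(n)}(\xi),\,u^{(n)}(\bar\xi)\bigr).
\]
This function is holomorphic and real at real points. Away from the origin,
$Au^{(n)}$ consists of the terms that cross the cut. Hence
$\|P^\circ Au^{(n)}\|$ and $|f_n-(Au^{(n)})_0|$ are at most
$CN_n^2w_{n+2}^{11}$.

The vector $u^{(n)}-u^{(n-1)}$ is a restriction of $v$ and vanishes at the
origin. So
\[
|(Au^{(n)})_0-(Au^{(n-1)})_0|\le\|V\|_1\|v\|,
\]
and \eqref{du} follows. Cauchy's estimates give the bound for the derivatives
of $f_n-f_{n-1}$ on $U_n$. Summing these bounds over the steps, starting from
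Lemma \ref{first}, we obtain $\|u^{(n)}\|\le2$ and (A2). Thus (A1)--(A3) hold.

\emph{The curve.} Let $\ph$ be complex and within $2w_n^3$ of $I$, and let
$|\ka-\ka_{n-1}(\ph)|\le w_{n+1}^9$. Then $|\ka\nu(\ph)-\xi_I|\le Ckw_n^3$. By
(A2), the derivative of $f_{n-1}(\ka\nu(\ph))$ in $\ka$ is
$2lk^{2l-1}(1+o(1))$. By \eqref{du} and Rouch\'e's theorem, $f_n(\ka\nu(\ph))$
has exactly one zero $\ka_n(\ph)$ in this disc. It is holomorphic in $\ph$ and
real for real $\ph$. Cauchy's estimate completes \eqref{dka}.

\emph{Proof of {\rm(III$_{n+2}$)}.} Let $p$ satisfy its hypothesis. By
\eqref{bounded} we may assume $|p|\le CL_{n+2}$. It suffices to find, for each
$I$, an angle $\ph\in\overline I$ with
\begin{equation}\label{base2}
\sigma_1(\xi_n(\ph)+p,L_{n+2})\ge w_{n+1}^{12}.
\end{equation}
Indeed, \eqref{arc} then shows that $I$ contributes at most $w_{n+1}^{11}$, and
there are at most $4\pi w_n^{-4}$ intervals.

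Suppose first that $|p+p_q|\ge\eta_{n+1}$ for all $q\in\Omega_{2L_{n+2}}$. Then
(III$_{n+1}$) applies to $p+p_m$ for every $m\in\Omega_{L_{n+2}}$. Since
$|\Omega_{L_{n+2}}|\eta_{n+1}<|I|$, there is $\ph\in I$ for which none of the
points $\xi_{n-1}(\ph)+p+p_m$ lies in $S_{n+1}$. By (I$_{n+1}$) and Lemma
\ref{few},
\[
\sigma_1(\xi_{n-1}(\ph)+p,L_{n+2})\ge w_{n+1}^2.
\]
Together with \eqref{dka}, this gives \eqref{base2}.

Otherwise there is $q\in\Omega_{2L_{n+2}}$ such that $y=p+p_q$ satisfies
$w_{n+1}^{10}\le|y|<w_n^{10}$. Apply Lemma \ref{shift} with $J=\overline I$ and
$\zeta=w_{n+1}^{11}$. Since $|q|+L_{n+2}\le N_n$, \eqref{base2} follows from
\eqref{mono}.
\end{proof}

\section{Isoenergetic Sets. Generalized Eigenfunctions of $H$}\label{limit}

\subsection{Passage to the Limit}

Let $\Phi_\infty=\bigcap_n\Phi_n$. By \eqref{Phi0} and \eqref{loss},
$|\Phi_\infty|=2\pi+O(k^{-\delta})$.

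\begin{lemma}\label{lim}
There is a constant $C_*$ with the following property. For every
$\ph\in\Phi_\infty$ there are a point $\xi=|\xi|\nu(\ph)$ and a sequence $u$
such that
\begin{enumerate}
\item[\rm(E1)] $H(\xi)u=\lambda u$ and $u_0=1$;
\item[\rm(E2)] $\bigl||\xi|^{2l}-\lambda\bigr|\le C_*k^{-2l+2\delta}$ and
$\sum_{m\ne0}|m|^{4l}|u_m|\le C_*k^{-2l+1+\delta}$;
\item[\rm(E3)] every site $m\ne0$ is $(|m|,\,k^{-T^9}e^{-|m|},\,1/5)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dka}, $\xi_n(\ph)$ converges to a point $\xi$. This point lies in all
the nested sets $U_n$ attached to $\ph$, and $f_n(\xi)\to0$. By \eqref{du},
\[
\sum_{n\ge1}\sum_m|m|^{4l}\,|u^{(n)}_m(\xi)-u^{(n-1)}_m(\xi)|
\le C\sum_{n\ge1}N_n^{4l+2}w_{n+1}^9\le w_2.
\]
So $u^{(n)}(\xi)$ has a limit $u$, and (A1) gives (E1). Estimates \eqref{ka0},
\eqref{u0} and \eqref{dka} give (E2). Finally (A3) gives (E3), because
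$L_j\le|m|$ and $w_j\ge w_2e^{-L_j}$.
\end{proof}

\begin{remark}
By \eqref{ka0} and \eqref{dka}, the derivatives $\ka_n'$ converge on
$\Phi_\infty$ as well, and their limit is $O(k^{-4l+1+3\delta})$. This is the
limiting tangent to the isoenergetic curve discussed in \cite{KS1}.
\end{remark}

\subsection{The Set $\G_\infty$}

The construction depends on $\lambda$ through many choices, so we define
$\G_\infty$ by the properties just obtained. Fix a dense sequence of angles
$\ph_1,\ph_2,\dots$ and a large $\lambda_*$. Let $\G_\infty$ be the set of
points $\xi=|\xi|\nu(\ph)$ for which there are $\lambda=k^{2l}\ge\lambda_*$ and
$u$ satisfying (E1)--(E3) and
\begin{enumerate}
\item[(E4)] the distance from $\ph$ to $\ph_j$ on the circle is at least
$2^{-j}/k$ for all $j\ge1$.
\end{enumerate}
Condition (E4) excludes a set of angles of measure at most $2/k$. Its only
purpose is to make $\G_\infty$ and $\B_\infty(\lambda)$ nowhere dense.

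\begin{lemma}\label{unique}
If {\rm(E1)--(E3)} hold, then $\lambda$ is a simple eigenvalue of $H(\xi)$. If
two triples $(\xi,\lambda,u)$ and $(\xi',\lambda',u')$ satisfy
{\rm(E1)--(E3)}, and $\xi,\xi'$ have the same direction, then
\begin{equation}\label{ray}
\lambda-\lambda'=\bigl(|\xi|^{2l}-|\xi'|^{2l}\bigr)\bigl(1+O(k^{-2})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be an eigenvector with eigenvalue $\lambda$. Then $v-v_0u$ is a bounded
solution that vanishes at the origin. By (E3), its supremum is at most one
fifth of itself. So $v=v_0u$.

By self-adjointness,
\[
(\lambda-\lambda')(u,u')
=\sum_m\bigl(|\xi+p_m|^{2l}-|\xi'+p_m|^{2l}\bigr)u_m\overline{u'_m}.
\]
For $m\ne0$ the bracket has modulus at most
$C|m|^{2l}\bigl||\xi|^{2l}-|\xi'|^{2l}\bigr|$. Now \eqref{ray} follows from
(E2).
\end{proof}

\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{main}]
By Lemma \ref{unique}, a point $\xi\in\G_\infty$ determines
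$\lambda=:\lambda_\infty(\xi)$ and $u=:u(\xi)$. Conditions (E1)--(E4) are
preserved under convergence of $\xi$, of $\lambda$ and of each $u_m$. By (E2),
the triples with bounded $\xi$ form a compact set. Hence $\G_\infty$ is closed,
and $\lambda_\infty$ and all $u_m$ are continuous on it. Put
\[
\Psi_\infty(\xi,x)=\sum_mu_m(\xi)\,e^{i\langle\xi+p_m,x\rangle}.
\]
By (E2) the series can be differentiated $2l$ times, and \eqref{asym} holds. By
(E1), $H\Psi_\infty=\lambda_\infty\Psi_\infty$.

By \eqref{ray}, each ray from the origin meets $\D_\infty(\lambda)$ at most
once. By Lemma \ref{lim}, the compact set $\B_\infty(\lambda)$ of directions
that meet it contains all angles of $\Phi_\infty$ that satisfy (E4). With (E2),
this proves \eqref{curve}.

In the variables $s=|\xi|^{2l}$ and $\ph$, the area element is
$(2l)^{-1}s^{1/l-1}\,ds\,d\ph$. By \eqref{ray}, on each ray the map
$s\mapsto\lambda_\infty$ is injective and changes lengths by a factor
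$1+O(k^{-2})$. So Fubini's theorem and \eqref{curve} give, for every Borel set
$Z\subset[\lambda_*,\infty)$,
\begin{equation}\label{density}
|\lambda_\infty^{-1}(Z)|
=\frac\pi l\int_Z\lambda^{1/l-1}\bigl(1+O(\lambda^{-\delta/2l})\bigr)\,d\lambda.
\end{equation}
For $Z=[\lambda_*,R^{2l}-1]$, the set $\lambda_\infty^{-1}(Z)$ lies in
$\mathbf B_R$. This gives \eqref{full}.
\end{proof}

\section{Proof of Absolute Continuity of the Spectrum}\label{ac}

Let $v(\xi)=u(\xi)/\|u(\xi)\|$. For a bounded function $g$ with bounded support
in $\G_\infty$, define the wave packet
\[
(Wg)(x)=\frac1{2\pi}\int_{\G_\infty}g(\xi)\,
\frac{\Psi_\infty(\xi,x)}{\|u(\xi)\|}\,d\xi .
\]

\begin{lemma}\label{iso}
The map $W$ extends to an isometry from $L_2(\G_\infty)$ into $L_2(\R^2)$.
\end{lemma}

\begin{proof}
Extend $g$ and $v$ by zero. The Fourier transform of $Wg$ is
$\sum_m(v_mg)(\cdot-p_m)$. By (E2), $\sum_m\sup_\xi|v_m(\xi)|<\infty$. So we may
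rearrange the sums in Parseval's identity:
\[
\|Wg\|_{L_2}^2=\sum_q\int g(\xi)\overline{g(\xi+p_q)}
\sum_mv_m(\xi)\overline{v_{m-q}(\xi+p_q)}\,d\xi .
\]
Let $q\ne0$, and let both $\xi$ and $\xi+p_q$ lie in $\G_\infty$. The sequences
$v_m(\xi)$ and $v_{m-q}(\xi+p_q)$ are eigenvectors of $H(\xi)$. They are not
proportional, since their largest entries are at $0$ and at $q$. The eigenvalue
of the first is simple, so the two eigenvalues differ and the vectors are
orthogonal. Only the term $q=0$ remains, and it equals $\|g\|_{L_2}^2$.
\end{proof}

\begin{proof}[Proof of parts 1 and 4 of Theorem \ref{main}]
Let $g$ be as above and $F\in C_0^\infty(\R^2)$. Fubini's theorem and
integration by parts give $(Wg,HF)=(W(\lambda_\infty g),F)$. Since $C_0^\infty$
is a core for $H$, we get $HWg=W(\lambda_\infty g)$. Therefore
\[
(H-z)^{-1}W=W(\lambda_\infty-z)^{-1}\quad\text{for }z\notin\R.
\]
So the range of $W$ reduces $H$, and $W$ identifies the part of $H$ in this
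range with multiplication by $\lambda_\infty$. By \eqref{density}, the image of
Lebesgue measure under $\lambda_\infty$ is equivalent to Lebesgue measure on
$[\lambda_*,\infty)$. Hence this part of $H$ is purely absolutely continuous,
and its spectrum is $[\lambda_*,\infty)$.
\end{proof}

\section{Appendices}\label{app}

\subsection{Appendix 1. Proof of Inequality \eqref{interp}}

Put $r=\rho R$. The set $E\subset[-r,r]$ is compact. Choose nodes $t_j\in E$,
$1\le j\le s$, with $|E\cap[-r,t_j]|=(j-1)|E|/s$. Then
$|t_i-t_j|\ge|i-j|\,|E|/s$. At $t_0$, the sum of the moduli of the Lagrange
basis polynomials is at most
\[
\sum_{j=1}^s\frac{(2rs/|E|)^{s-1}}{(j-1)!\,(s-j)!}
=\frac{s^s}{s!}\Bigl(\frac{4r}{|E|}\Bigr)^{s-1}
\le\Bigl(\frac{4er}{|E|}\Bigr)^s.
\]
The interpolation error at $t_0$ is
\[
\frac1{2\pi i}\oint_{|z|=R}\frac{\Theta(z)}{z-t_0}
\prod_{j=1}^s\frac{t_0-t_j}{z-t_j}\,dz,
\]
and its modulus is at most $2(4r/R)^s\max|\Theta|$. Adding the two bounds gives
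\eqref{interp}.\qed

\subsection{Appendix 2. Proof of Lemma \ref{lattice}}

We may assume that $S\neq\emptyset$. The set $Z=\{F=0\}$ is compact. Let $F_0$
be the product of the distinct irreducible real factors of $F$ that have a real
zero. For $p\in\R^2\setminus\{0\}$, the polynomials $F_0$ and $\partial_pF_0$
are coprime. Indeed, a common irreducible factor would divide its own
derivative along $p$, so this derivative would vanish, and $Z$ would contain a
line. By Bezout's theorem, coprime polynomials of degree at most $D$ in two
variables have at most $D^2$ common zeros. Thus
\begin{equation}\label{bezout}
\#\{F_0=\partial_pF_0=0\}\le D^2.
\end{equation}

Let $X$ be the set of points $\xi+p_m\in S$, $m\in\Omega_N$. We denote the
coordinates in the plane by $(x,y)$. For two points of $X$, each coordinate is
either the same or differs by at least $\eta$.

\emph{Division into cells.} Draw vertical lines through the points
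\eqref{bezout} for $p=(1,0)$ and $p=(0,1)$. A vertical line meets $S$ in at most
$D$ intervals, each shorter than $\eta$, so it contains at most $D$ points of
$X$. In each of the at most $2D^2+1$ open strips between these lines, the
implicit function theorem and compactness show that $Z$ consists of at most $D$
disjoint graphs of smooth, strictly monotone functions. The sign of $F$ is
constant between neighboring graphs. So the part of $S$ in a strip is a union
of at most $2D$ cells
\[
\{g_1(x)\le y\le g_2(x)\},
\]
where $g_1$ and $g_2$ are equal or neighboring graphs, and $g_2-g_1<\eta$. It
suffices to show that one cell contains at most $C(DN\varrho)^{2/3}$ points of
$X$.

Let these points be $(x_i,y_i)$, $0\le i\le K$, with $x_0<\dots<x_K$ and
$K\ge1$. Since $g_1$ is monotone and $g_2-g_1<\eta$, the sequence $y_i$ is
monotone. Let $d_i=(x_i-x_{i-1},\,y_i-y_{i-1})$.

\emph{A vector $p$ occurs at most $D^2$ times among the $d_i$.} Suppose
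$d_i=p$. The segment joining the two points is not contained in $S$, so it
crosses the graph of $g_1$ or of $g_2$ and then returns. By Rolle's theorem,
that graph has a tangent parallel to $p$ at a point over $(x_{i-1},x_i)$. This
is one of the points \eqref{bezout}, and the intervals $(x_{i-1},x_i)$ are
disjoint.

\emph{Half of the $d_i$ take few values.} Let $\Lambda_N$ be the set of numbers
$2\pi(a+\alpha b)$ with integers $|a|,|b|\le N$. An interval of length
$2\varrho$ contains at most $M=(6N+1)(\varrho+1)$ elements of $\Lambda_{3N}$.
Define the rank of a number $t$ by
\[
\operatorname{rk}t=\#\bigl(\Lambda_{2N}\cap[0,|t|)\bigr).
\]
The numbers $x_{i-1}+t$, with $t\in\Lambda_{2N}\cap[0,x_i-x_{i-1})$, are all
distinct. They lie in $[-\varrho,\varrho]$ and in one translate of
$\Lambda_{3N}$. Hence $K\le\sum_i\operatorname{rk}(x_i-x_{i-1})\le M$. In the
same way, $\sum_i\operatorname{rk}(y_i-y_{i-1})\le M$.

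So for at least $K/2$ indices $i$, both coordinates of $d_i$ have rank at most
$4M/K$. The coordinates belong to $\Lambda_{2N}$ and have fixed signs, so these
$d_i$ take at most $(1+4M/K)^2\le25M^2/K^2$ values. Therefore
$K/2\le25D^2M^2/K^2$, that is, $K\le(50D^2M^2)^{1/3}$.\qed

\end{document}
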